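\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\let\epsilon\varepsilon
\def\O{\mathcal O}
\def\J{\mathcal J}
\def\M{\mathcal M}
\def\n{\mathfrak n}
\def\vol{\operatorname{vol}}

\begin{document}
\title{Continuity and finite determinacy of epsilon multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complete local domain of dimension at least two and let $I$ be a nonzero ideal of $R$. We study how the epsilon multiplicity $\epsilon(I)$ changes when the equations of the Rees algebra of $I$ are perturbed modulo $m_R^N$, keeping the dimension fixed. For every $I$ the change is $O(1/N)$, and this rate is optimal. If the blowup of $I$ is smooth away from the closed fiber, there is no change at all for large $N$. In that case $\epsilon(I)$ is the epsilon multiplicity of an ideal in a ring essentially of finite type over a coefficient ring, even when $R$ is not algebraizable. The results hold in every characteristic.
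\end{abstract}

\maketitle

\section{Introduction}

Ulrich and Validashti \cite{UV} introduced epsilon multiplicity in order to detect integral dependence when the Hilbert--Samuel multiplicity is not available, with equisingularity as the intended application. Let $R$ be a $d$-dimensional Noetherian local ring with maximal ideal $m_R$, let $I$ be an ideal, and put $(I^n)^{\rm sat}=I^n:m_R^\infty$. Then
$$
\epsilon(I)=\lim_{n\to\infty}\frac{\ell_R((I^n)^{\rm sat}/I^n)}{n^d/d!}.
$$
Cutkosky proved that the limit exists for analytically unramified $R$ in \cite{C1}, and for all $R$ in \cite{C2}. The associativity formula of \cite{C2} reduces its study to complete local domains.

One expects to read a numerical invariant of a singularity from a finite jet of its equations. Hilbert functions are unchanged by small perturbations of filter regular sequences \cite{ST}, \cite{MQS}, \cite{QT}, and Hilbert--Kunz multiplicity is $m_R$-adically continuous under suitable hypotheses \cite{PS}. For epsilon multiplicity neither property is evident. The power of $m_R$ needed to kill $(I^n)^{\rm sat}/I^n$ can grow linearly with $n$, so larger powers of $I$ see more of the equations. The limit can be irrational \cite{CHST}, and it is not clear whether power series produce values that polynomials do not. In this paper we prove continuity for all ideals, and finite determinacy for ideals with a smooth blowup.

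Let $\Lambda$ be a field or a complete discrete valuation ring. A \emph{pair} $(R,I)$ consists of a domain $R$ of dimension $d\ge2$ which is a quotient of a power series ring over $\Lambda$, and a nonzero ideal $I$. Write $S=\oplus_{n\ge0}I^n$ for the Rees algebra, $Y=\operatorname{Proj}S$, and $Y^\circ$ for the complement of the closed fiber of $Y$. We fix a pair such that $R$ is finite and generically separable over a subring $A_0$ which is a power series ring over $\Lambda$. Every complete local domain has such a $\Lambda$, by the theorems of Cohen and Gabber \cite{KS}. If the residue field is perfect, any coefficient ring will do.

A pair $(R',I')$, with Rees algebra $S'$, is an \emph{$N$-approximation} of $(R,I)$ if $\dim R'=d$ and there is a surjection of graded $\Lambda$-algebras
$$
S/m_R^NS\longrightarrow S'/m_{R'}^NS'.
$$
Thus the equations of $S$ hold in $S'$ up to order $N$. We impose no flatness and no condition on Hilbert functions.

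\begin{Theorem}\label{Cont}
There is a constant $\gamma$, depending only on $(R,I)$, such that for all large $N$ every $N$-approximation $(R',I')$ satisfies
$$
|\epsilon(I')-\epsilon(I)|\le \gamma/N.
$$
\end{Theorem}

Write $S=P/\J$ with $P=\Lambda[[x_1,\dots,x_r]][T_0,\dots,T_s]$. We say that $Y^\circ$ is \emph{smooth} if the Jacobian matrix of $\J$ with respect to the $x_i$ and $T_j$ has rank $\operatorname{ht}\J$ at every point of $Y^\circ$. When $\Lambda$ is a perfect field, this just says that $Y^\circ$ is regular (Section 30 of \cite{Ma}).

\begin{Theorem}\label{Det}
Suppose that $Y^\circ$ is smooth. Then there exists $N$ such that $\epsilon(I')=\epsilon(I)$ for every $N$-approximation $(R',I')$.
\end{Theorem}

The proof gives an explicit $N$. The classical determinacy theorems \cite{To}, \cite{El}, \cite{CS} produce an isomorphism between a ring and its perturbation, and they control the perturbation by the Jacobian ideal. Here $R$ may have nonisolated singularities with moduli, and $R'$ need not be isomorphic to $R$. In equal characteristic zero, resolution of singularities gives for every $I$ a nonzero ideal $J$ such that Theorem \ref{Det} applies to all the ideals $I^aJ$, $a\ge1$.

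\begin{Theorem}\label{Alg}
For every $N$ there are a local domain $R_N$, essentially of finite type over $\Lambda$, and an ideal $I_N$ such that $(\hat R_N,I_N\hat R_N)$ is an $N$-approximation of $(R,I)$. Hence $\epsilon(I_N)=\epsilon(I)+O(1/N)$. If $Y^\circ$ is smooth, then $\epsilon(I_N)=\epsilon(I)$ for all large $N$.
\end{Theorem}

K\"uronya, Lozovanu and Maclean \cite{KLM} showed that volumes of line bundles form a countable set. We obtain a local counterpart for rings which need not be algebraic.

\begin{Corollary}\label{Count}
Consider all excellent local rings containing a field and having perfect residue field, and all their ideals whose blowup is regular away from the closed fiber. The epsilon multiplicities of these ideals form a countable set.
\end{Corollary}

For Theorem \ref{Cont}, we identify the completions of the two quotient fields at all valuations which stay away from a discriminant. A truncated Taylor expansion then carries saturated powers from one ring to the other, at the cost of a small power of the discriminant.

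Theorem \ref{Det} requires removing this cost entirely. By \cite{CL}, $\epsilon(I)$ is a limit of Amao multiplicities. Each of these is again finitely determined, but to an order which might grow along the sequence. We close the approximating algebras under suitably weighted differential operators. They remain finitely generated, and they become invariant under all automorphisms within one fixed distance of the identity. They can therefore all be transported to $(R',I')$. Differentially closed Rees algebras are familiar from resolution of singularities; see \cite{Vi}. Our use of them is an algebraic version of Berman's use of vector fields to prove regularity of equilibrium potentials \cite{Be}.

In Section \ref{Examples} we show that the rate in Theorem \ref{Cont} is optimal, so that the smoothness hypothesis cannot be omitted from Theorem \ref{Det}. We also give a nonalgebraizable ring to which Theorem \ref{Det} applies. We do not know whether Corollary \ref{Count} holds without the hypothesis on the blowup.

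\section{Preliminary results}

For ideals $K\subset J$ with $\ell_R(J/K)<\infty$, the Amao multiplicity is $a(K,J)=\lim_n d!\,\ell_R(J^n/K^n)/n^d$. We will use the following theorems.

\begin{Theorem}[Theorem 1.1 of \cite{CL}]\label{CL}
If $R$ is analytically unramified, then $\epsilon(I)=\lim_p a(I^p,(I^p)^{\rm sat})/p^d$.
\end{Theorem}

\begin{Theorem}[Theorem 1.2 of \cite{C2}]\label{Assoc}
For any Noetherian local ring, $\epsilon(I)=\sum_Q\ell(R_Q)\,\epsilon(I(R/Q))$, summed over the minimal primes $Q$ with $\dim R/Q=d$.
\end{Theorem}

\begin{Theorem}[\cite{Sw}]\label{Sw}
For any ideal of a Noetherian local ring there is an integer $c$ with $m_R^{cn}(I^n)^{\rm sat}\subset I^n$ for all $n$.
\end{Theorem}

\begin{Theorem}[\cite{Ar}, \cite{PP}]\label{Artin}
Let $A_0=\Lambda[[y]]$ have maximal ideal $\n$, and let $A_0^h$ be the henselization of $\Lambda[y]$ at $\n\cap\Lambda[y]$.
\begin{enumerate}
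\item A solution in $A_0$ of a finite polynomial system over $\Lambda[y]$ is congruent, modulo any given power of $\n$, to a solution in $A_0^h$.
\item A finite polynomial system over $A_0$ which is solvable modulo every power of $\n$ is solvable in $A_0$.
\end{enumerate}
\end{Theorem}

Let $(R,I)$ be any pair. A \emph{modification} is an integral scheme $Z$ with a projective morphism to $Y$ which is an isomorphism over $Y^\circ$. We write $L=I\O_Z$ on every modification. A sheaf or divisor is \emph{vertical} if it is supported on the closed fiber, which has dimension at most $d-1$.

Put $\Gamma_n=H^0(Y^\circ,L^n)$. For large $n$ this is the module of sections of $I^n$ on the punctured spectrum, so $\Gamma_n/(I^n)^{\rm sat}$ embeds in $H^1_{m_R}(R)$. The latter has finite length, because $d\ge2$ and the normalization of $R$ is finite. By Theorem \ref{Sw} there is an integer $c_0>0$ such that, for large $n$,
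\begin{equation}\label{Gamma}
\ell_R(\Gamma_n/I^n)=\epsilon(I)\frac{n^d}{d!}+o(n^d),\qquad m_R^{c_0n}\Gamma_n\subset I^n.
\end{equation}
Objects attached to an approximation will be primed. The letter $c_0$ always refers to the fixed pair $(R,I)$.

\begin{Lemma}\label{Coh}
Let $Z$ be a modification, and let $\mathcal N=L^q(D)$ be globally generated, with $q\ge1$ and $D$ a vertical Cartier divisor. For $i\ge1$ and large $n$, the module $H^i(Z,\mathcal N^n)$ has length $O(n^{d-1})$ and is killed by a fixed power of $m_R$. Also $\ell_R(H^0(Z,L^n)/I^n)=O(n^{d-1})$.
\end{Lemma}

\begin{proof}
The morphism $\phi$ defined by $\mathcal N$ is finite away from the closed fiber, so $R^i\phi_*\O_Z$ is vertical for $i\ge1$. By Serre vanishing, $H^i(Z,\mathcal N^n)=H^0(R^i\phi_*\O_Z(n))$ for large $n$. This gives the first assertion. For the second, apply the same reasoning to the vertical sheaf $\psi_*\O_Z/\O_Y$, where $\psi:Z\to Y$.
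\end{proof}

\section{Proofs of the main theorems}

\subsection{Continuity}
We prove Theorem \ref{Cont}. Let $\n=(t_1,\dots,t_d)$ be the maximal ideal of $A_0$. Let $K_0,K,K'$ be the quotient fields of $A_0,R,R'$. Throughout, $N$ is large in terms of $(R,I)$ alone.

\medskip\noindent\emph{Step 1: the equations.}
Choose $a$ with $m_R^a\subset\n R$. Make $R'$ an $A_0$-algebra by lifting the images of the variables. Nakayama's lemma gives $m_{R'}^a\subset\n R'$. So $R'$ is finite over $A_0$, and it contains $A_0$ since it has dimension $d$. With $N'=\lfloor N/a\rfloor$, we have a surjection of graded $A_0$-algebras $S\to S'/\n^{N'}S'$.

Let $w\in R$ generate $K$ over $K_0$. Let $F$ be its minimal polynomial and $\dot F$ the derivative. Choose $A_0$-module generators $b_1,\dots,b_l$ of $R$, including $w$, and nonzero $A_0$-module generators $T_0,\dots,T_s$ of $S_1$. There are $0\ne\delta\in\n$ and polynomials $\alpha,\beta,p_i,q_j$ over $A_0$ with
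\begin{equation}\label{shape}
\delta=\alpha F+\beta\dot F,\qquad \delta b_i=p_i(w),\qquad \delta T_j=q_j(w)T_0.
\end{equation}
Lift the images of the generators to $b_i'$ and $T_j'$. These generate $R'$ and $S_1'$, and in vector notation
\begin{equation}\label{shape2}
(\delta-\eta)b'=p(w'),\qquad (\delta-\eta_1)T'=q(w')T_0',
\end{equation}
where $\eta,\eta_1$ are matrices over $\n^{N'}$. Thus $\det(\delta-\eta)$ has $\n$-adic order $l\operatorname{ord}\delta$ and multiplies $R'$ into $A_0[w']$. Also $T_0'\ne0$.

Let $F_1$ be the minimal polynomial of $w'$, and put $M=N'-l\operatorname{ord}\delta$. Since $F(w')\in\n^{N'}R'$, the remainder of $F$ on division by $F_1$ has coefficients in $\n^M$. As $F$ is irreducible, Theorem \ref{Artin}(2) shows that it has no proper monic factor modulo $\n^M$. Hence $\deg F_1=\deg F$ and $F_1\equiv F\bmod\n^M$.

\medskip\noindent\emph{Step 2: the blowups.}
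Let $X$ be the blowup of $\n I$, and define $E$ by $\O_X(-E)=\n\O_X$. For $t=t_i$ and $T=T_j$, put $A_t=A_0[\n/t]$ and $B=S[\n/t,T^{-1}]$. Then $B=\oplus_{n\in\mathbb Z}H^0(U,L^n)$ for an affine chart $U$, and these charts cover $X$. Make the same definitions for $(R',I')$.

A relation over $A_t$ among the generators $b_k,T_k,T^{-1}$ of $B$ becomes a relation in $S$ after multiplication by powers of $t$ and $T$. So it holds in $B'$ modulo $t^{N'-k}$, where $k$ depends only on the relation. It follows that $B/tB$ surjects onto $B'/tB'$. Thus $E'$ is a closed subscheme of $E$, compatibly with $L$. Both have pure dimension $d-1$, and $L$ is nef, so
\begin{equation}\label{degree}
(L'^{\,d-1}\cdot E')\le(L^{d-1}\cdot E).
\end{equation}
Choose $C$ such that $\delta$ divides $t^C$ at each generic point of $E$. This is expressed by a relation $\lambda t^C=\mu\delta$, with $\lambda$ a unit at that point. The relation holds in $B'$ modulo $t^{C+1}$, so the same $C$ works for $X'$.

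Let $\mathcal V$ be the set of real valuations $v$ of $K$ which dominate $R$ and satisfy $v(\n)=1$ and $v(\delta)\le C$. For a rational section $f$ of $L^n$, put $v(f)=v(f/T^n)$, where $T$ generates $L$ at the center of $v$. Let $\bar X$ be the normalization of $X$ in $X\setminus E$. The valuations of the finitely many prime divisors of $\bar X$ over $E$ belong to $\mathcal V$; we call them \emph{divisorial}. A section of $L^n$ on $U\setminus E$ is regular on $\bar X$ over $U$ if and only if $v(f)\ge0$ for all $v\in\mathcal V$ centered in $U$. It is enough to test the divisorial $v$. The same holds for $X'$.

\medskip\noindent\emph{Step 3: comparing valuations.}
Fix a chart and put $\tau=t^M/\delta^3$. Let $v'\in\mathcal V'$ be centered in this chart, so that $v'(\tau)\ge M-3C>0$. By (\ref{shape}) and the congruence $F\equiv F_1$,
$$
F(w'+\delta\beta(w')y)=\delta^2\bigl(\tau a_0+(1+\tau a_1)y+y^2a_2(y)\bigr),
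$$
where $a_0$, $a_1$ and the coefficients of $a_2$ lie in $A_t[w']$. Solving for $y$ as a power series in $\tau$ gives a root
$$
\omega\in w'+\delta\tau A_t[w'][[\tau]]
$$
of $F$ in the completion of $K'$ at $v'$. It is the only root with $v'(\omega-w')>v'(\delta)$, since $v'(\dot F(w'))\le v'(\delta)$.

Define a $K_0$-algebra homomorphism $\theta$ on $K[T_0^{\pm1}]$ by $\theta(w)=\omega$ and $\theta(T_0)=T_0'$. By (\ref{shape}) and (\ref{shape2}), $\theta(b_k)-b_k'$ and $\theta(T_k)-T_k'$ lie in $\tau B'[[\tau]]$. Hence
\begin{equation}\label{series}
\theta(B_n)\subset B_n'[[\tau]],
\end{equation}
and the series do not depend on $v'$. The valuation $v=v'\circ\theta$ lies in $\mathcal V$ and is centered in the corresponding chart of $X$.

The construction also works in the other direction. One uses $F_1$ in place of $F$, and expands $(\delta-\eta)^{-1}$ and $(\delta-\eta_1)^{-1}$ as geometric series. By uniqueness of the roots, the two constructions are mutually inverse. We use them to identify $\mathcal V$ with $\mathcal V'$, and to identify the corresponding completions.

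\medskip\noindent\emph{Step 4: transferring sections.}
Let $\mathcal Q_n$ be the sheaf on $\bar X$ of sections of $L^n$ with poles along $E$, modulo regular sections. Put $W_n=\Gamma_n/H^0(\bar X,L^n)$. There is an exact sequence
\begin{equation}\label{W}
0\to W_n\to H^0(\mathcal Q_n)\to H^1(\bar X,L^n).
\end{equation}
Set $c=c_0+2$. Suppose that $f\in\Gamma_n$ has $v(f)\ge-cn$ for all divisorial $v$. Then $t^kf\in B$ on each chart, where $k=cn+k_0$ and $k_0$ does not depend on $n$. Put $h=\lceil k/(M-3C)\rceil$. By (\ref{series}) we can write $\theta(f)=t^{-k}\sum a_\nu\tau^\nu$ with $a_\nu\in B_n'$. Then
$$
f^*=\delta^{3h}t^{-k}\sum_{\nu<h}a_\nu\tau^\nu\in B_n'[1/t]
$$
satisfies $v(\delta^{3h}f-f^*)\ge0$ for every $v\in\mathcal V$ centered in the chart. This inequality determines $f^*$ modulo regular sections. So the $f^*$ glue to a section $\Theta(f)\in H^0(\mathcal Q_n')$. The map $\Theta$ is $A_0$-linear, and $\Theta(f)=0$ exactly when $\delta^{3h}f$ is regular on $\bar X$. There is a similar map $\Theta'$ in the other direction.

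\medskip\noindent\emph{Step 5: a uniform bound on poles.}
We claim that $v(f')\ge-(c_0+1)n$ for all $n\ge1$, all $f'\in\Gamma_n'$ and all divisorial $v$ of $X'$. Suppose not, and choose a divisorial $v$ minimizing $v(f')$. Let $T'$ generate $L'$ at its center. Replacing $f'$ by a suitable product of powers of $f'$ and $T'$, we keep $v$ minimizing and arrange that
$$
-cn\le v(f')<-(c_0+1)n.
$$
By taking powers, we may make $n$ as large as we wish.

Let $v(t)=1$. By (\ref{W}) and Lemma \ref{Coh}, there is $k_1$ independent of $n$ such that $t^{k_1}\Theta'(f')$ lifts to some $f\in\Gamma_n$. We have $3Cc<M-3C$ since $N$ is large. So for large $n$,
$$
v(t^{k_1}\delta^{3h}f')\le k_1+3hC+v(f')<-c_0n.
$$
Hence $v(f)<-c_0n$, which contradicts (\ref{Gamma}).

\medskip\noindent\emph{Step 6: the estimate.}
For large $n$, the maps $\Theta$ and $\Theta'$ are now defined on all of $W_n$ and $W_n'$. The kernel of $\Theta$ is $0:_{W_n}\delta^{3h}$, whose length is at most $3h\,\ell(0:_{W_n}\delta)$. The module $0:_{W_n}\delta$ embeds in $H^0(\bar X,L^n(CE)/L^n)$. Pushing forward to $Y$ shows that the latter has length
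$$
C(L^{d-1}\cdot E)\frac{n^{d-1}}{(d-1)!}+O(n^{d-2}).
$$
Combine these bounds with (\ref{Gamma}), (\ref{W}) and Lemma \ref{Coh}. Do the same for $\Theta'$, using (\ref{degree}). Letting $n\to\infty$ gives
$$
|\epsilon(I)-\epsilon(I')|\le\frac{3cdC\,(L^{d-1}\cdot E)}{M-3C}.
$$
Since $M=N/a+O(1)$, Theorem \ref{Cont} follows.\qed

\subsection{Local isomorphisms}
In this subsection and the next we prove Theorem \ref{Det}, with fresh notation.

Let $A=\Lambda[[x_1,\dots,x_r]]$, let $t_1,\dots,t_l$ generate $m_A$, and write $S=P/\J$ with $P=A[T_0,\dots,T_s]$. Lifting the images of the variables presents an $N$-approximation as $S'=P/\J'$, with $\J\subset\J'+m_A^NP$. The primes $\J$ and $\J'$ have the same height $\rho$.

Each point of $Y^\circ$ admits homogeneous $g=(g_1,\dots,g_\rho)$ in $\J$, and a set $w$ of $\rho$ variables, such that $\Delta=\det(\partial g/\partial w)$ does not vanish there. Then $g$ generates $\J$ at that point. So there is a homogeneous $h\in m_AP$, not vanishing at the point, with $h\J\subset(g)$. Write $u$ for the variables not in $w$, and put $\delta=h\Delta$.

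Take finitely many such data, indexed by $\nu$, which cover $Y^\circ$. Replacing the $h_\nu$ by their multiples by monomials in the $T_j$, we may assume that all $\delta_\nu$ have the same degree $e\ge1$, and that
\begin{equation}\label{jac}
m_R^CS_e\subset\sum_\nu R\delta_\nu
\end{equation}
for some $C\ge1$. Put
$$
c=c_0+1,\qquad N_0=3C+2ce+2,\qquad N=N_0+C.
$$
We will show that this $N$ works.

Choose homogeneous $g_\nu'$ in $\J'$ with $g_\nu'\equiv g_\nu\bmod m_A^N$. Let $\Delta_\nu'$ be the corresponding minor, and put $\delta_\nu'=h_\nu\Delta_\nu'$. Then $\delta_\nu'\equiv\delta_\nu\bmod m_A^{N-1}$. By Nakayama's lemma, (\ref{jac}) holds for $S'$ and the $\delta_\nu'$, with the same $C$.

Regard $\mathfrak d=\sum R\delta_\nu$ as an ideal contained in $I^e$. Let $X$ be the blowup of $m_RI\mathfrak d$, and define $E$ by $\O_X(-E)=m_R\O_X$. By (\ref{jac}), $X$ is a modification. It is covered by affine charts $U_\kappa$, $\kappa=(i,j,\nu)$, on which $t=t_i$, $T=T_j$ and $\delta_\nu$ generate $m_R$, $I$ and $\mathfrak d$.

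For two charts, possibly equal, put
$$
B=\oplus_{n\in\mathbb Z}H^0(U_\kappa\cap U_\lambda,L^n),
$$
and let $G=G_{\kappa\lambda}$ be its $t$-adic completion, taken degree by degree. In $G$, the element $T$ is a unit, $t$ is a nonzerodivisor, and $\delta_\nu$ divides $t^C$. The $\Lambda$-algebra $B_0/tB_0$ is generated by the \emph{ratios} $t_a/t$, $T_b/T$, $\delta_\mu/\delta_\nu$, together with the inverse of a product of three of them. Define $X',E',B',G'$ in the same way, using the $\delta_\nu'$.

A \emph{point} of $G$ is a tuple $\zeta$ which assigns an element of $tG_0$ to each $x_i$ and an element of $G_1$ to each $T_j$. Elements of $P$ can be evaluated at points, and Taylor's formula holds. Let $z$ and $z'$ be the tautological points of $G$ and $G'$.

The first lemma is Tougeron's form of Hensel's lemma \cite{To}. It applies in both $G$ and $G'$.

\begin{Lemma}\label{Newton}
Let $g$ be a homogeneous $\rho$-tuple, and let $\zeta$ be a point at which $\det(\partial g/\partial w)$ divides $t^C$.
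\begin{enumerate}
\item If $g(\zeta)\equiv0\bmod t^n$ with $n>2C$, then $g$ has a zero which is congruent to $\zeta$ modulo $t^{n-C}$ and has the same $u$-coordinates.
\item Two zeros of $g$ are equal if they have the same $u$-coordinates and are congruent to $\zeta$ modulo $t^{C+1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $J=(\partial g/\partial w)(\zeta)$, so that $t^CJ^{-1}$ has entries in the ring. Starting from $\zeta$, repeatedly replace $w$ by $w-J^{-1}g$. By Taylor's formula, $g$ is divisible by $t^{n+k}$ after $k$ steps, so the iteration converges. For (2), suppose the difference $\eta$ of the two zeros is divisible by $t^k$, with $k>C$. Then $J\eta$ is divisible by $t^{k+C+1}$, so $\eta$ is divisible by $t^{k+1}$. Hence $\eta=0$.
\end{proof}

The next two lemmas hold equally for $S'$, with $g_\nu'$ and $\delta_\nu'$.

\begin{Lemma}\label{Ops}
For each $\nu$ take one variable $V_k$ of degree $\deg u_k-2e$ for each $u_k$ in $u_\nu$. There is a degree preserving $\Lambda$-algebra homomorphism
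$$
\Phi_\nu:S\to S[[V]],\qquad f\mapsto\sum_\alpha D_{\nu\alpha}(f)V^\alpha,
$$
with $\Phi_\nu(u_k)=u_k+\delta_\nu^2V_k$ and $\Phi_\nu(f)-f\in\delta_\nu(V)S[[V]]$. The operators $D_{\nu\alpha}$ extend to the quotient field of $S$. They preserve $t^{-k}B$ for every $k$ and every pair of charts.
\end{Lemma}

\begin{proof}
Drop the index $\nu$. If $\delta=0$ in $S$, use the inclusion. Otherwise let $J=\partial g/\partial w$, and expand over $S$:
$$
g(u+\delta^2V,\,w+\delta W)=\delta JW+\delta^2Q(V,W),\qquad Q\in(V)+(W)^2.
$$
The system $W=-h\operatorname{adj}(J)Q(V,W)$ has a unique solution in $(V)S[[V]]$, and it is homogeneous. Since $J\cdot h\operatorname{adj}(J)=\delta$, the resulting substitution $P\to S[[V]]$ kills $g$.

Now $\Delta\ne0$ in $S$ and $\J$ has height $\rho$, so $g$ generates $\J P_{\J}$. Thus $h^*\J\subset(g)$ for some $h^*\notin\J$. The image of $h^*$ in the domain $S[[V]]$ is nonzero, so the substitution kills $\J$. This defines $\Phi$.

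On a chart $(i,j,\mu)$, the element $\delta$ is divisible both by $t$ and by $\delta_\mu$. Hence $\Phi(t)/t$, $\Phi(T)/T$ and $\Phi(\delta_\mu)/\delta_\mu$ are units of $B[[V]]$, and $\Phi$ sends the ratios into $B[[V]]$. The last assertion follows.
\end{proof}

\begin{Lemma}\label{Auto}
Let $G=G_{\kappa\lambda}$, with $\kappa=(i,j,\nu)$.
\begin{enumerate}
\item Every zero $\zeta$ of $\J$ with $\zeta\equiv z\bmod t^{C+1}$ equals $\sigma(z)$ for a unique graded $\Lambda$-algebra automorphism $\sigma$ of $G$. We have $\sigma\equiv\mathrm{id}$ and $\sigma(t)/t\equiv1$ modulo $t$.
\item Let $\tilde u$ be a homogeneous tuple with $\tilde u\equiv u_\nu(z)\bmod t^n$, where $n>3C$. There is exactly one zero as in (1) with $u_\nu$-coordinates $\tilde u$. With $v=(\tilde u-u_\nu(z))/\delta_\nu^2$, its automorphism is given on $B[1/t]$ by
\begin{equation}\label{Taylor}
\sigma(f)=\sum_\alpha D_{\nu\alpha}(f)v^\alpha.
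\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
In (1), the quotients $t(\zeta)/t$, $T(\zeta)/T$ and $\delta_\nu(\zeta)/\delta_\nu$ are congruent to $1$ modulo $t$. So the map $S\to G$ given by $\zeta$ extends uniquely to $B$, fixing the ratios modulo $t$. Its continuous extension to $G$ is the identity modulo $t$ and preserves $(t)$, so it is an automorphism.

In (2), $v$ is divisible by $t^{n-2C}$, hence by $t^{C+1}$. The right side of (\ref{Taylor}) is therefore a homomorphism $B[1/t]\to G[1/t]$. On $S$ it is given by a zero of the required kind, which is unique by Lemma \ref{Newton}(2). The two sides of (\ref{Taylor}) agree on $S$, and so on its localization $B[1/t]$.
\end{proof}

Call a graded $\Lambda$-algebra automorphism $\sigma$ of $G$ \emph{small} if $\sigma(z)\equiv z\bmod t^{N_0}$, and similarly for $G'$. The inverse of a small automorphism is small.

\begin{Proposition}\label{Iso}
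There are isomorphisms $\theta_\kappa:G_{\kappa\kappa}\to G'_{\kappa\kappa}$ which restrict to isomorphisms $G_{\kappa\lambda}\to G'_{\kappa\lambda}$ and satisfy $\theta_\kappa(z)\equiv z'\bmod t^{N_0}$. Consequently $\theta_\lambda^{-1}\theta_\kappa$ and $\theta_\lambda\theta_\kappa^{-1}$ are small, and the $\theta_\kappa$ glue to an isomorphism $E'\cong E$.
\end{Proposition}

\begin{proof}
In $G'_{\kappa\kappa}$ we have $g_\nu(z')\equiv0\bmod t^N$, and $\delta_\nu(z')$ is a unit multiple of $\delta_\nu'(z')$. Lemma \ref{Newton} gives a zero $\zeta_\kappa\equiv z'\bmod t^{N_0}$ of $g_\nu$ with $u_\nu(\zeta_\kappa)=u_\nu(z')$. The element $h_\nu(\zeta_\kappa)$ divides $t^C$, so it is a nonzerodivisor. Hence $\zeta_\kappa$ is a zero of $\J$.

As in Lemma \ref{Auto}(1), $\zeta_\kappa$ induces homomorphisms $\theta_\kappa:G_{\kappa\lambda}\to G'_{\kappa\lambda}$ which match the ratios modulo $t$. They are surjective modulo $t$, hence surjective. It remains to prove that they are injective.

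Lemma \ref{Auto}(2), applied to $S'$, gives an automorphism $\sigma'$ of $G'_{\kappa\lambda}$ with $u_\nu(\sigma'z')=u_\nu(\zeta_\lambda)$. The points $\sigma'(\zeta_\kappa)$ and $\zeta_\lambda$ are zeros of $g_\nu$ with the same $u_\nu$-coordinates, and both are congruent to $z'$ modulo $t^{C+1}$. So they are equal, and $\theta_\lambda=\sigma'\theta_\kappa$.

The kernels of the $\theta_\kappa$ in degree zero therefore glue to a coherent ideal on the formal completion of $X$ along $E$. By Grothendieck's existence theorem (III.5.1.4 of \cite{EGA}), it comes from a coherent ideal $\mathcal K\subset\O_X$. A closed point of $X'$ has a local ring of dimension $d$. At the corresponding point $p$ of $X$ we thus have $\dim\O_{X,p}/\mathcal K_p=d$. Since $X$ is integral of dimension $d$, this forces $\mathcal K=0$.
\end{proof}

\subsection{Finite determinacy}
A \emph{model} of degree $q\ge1$ on $X$ is a coherent sheaf $\M$ with $L^q\subset\M\subset L^q(kE)$ for some $k$. Products of models are taken inside the sheaf of rational sections. Let $\beta:Z\to X$ be the blowup of $\M$, and write $M=\M\O_Z=L^q(D)$. The divisor $D$ is effective and vertical. We call $\M$ \emph{nef} if $M$ is nef on the closed fiber of $Z$.

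For a vertical coherent sheaf, let $\chi$ be the alternating sum of the lengths of its cohomology modules. Define
$$
\vol(\M)=\lim_{n\to\infty}\frac{\chi(\M^n/L^{qn})}{(qn)^d/d!},\qquad
\mu(\M)=\inf\Bigl\{\frac{k}{qn}:\M^n\subset L^{qn}(kE)\Bigr\}.
$$
Note that $\mu(\M^aL^b)=\frac{aq}{aq+b}\mu(\M)$.

\begin{Lemma}\label{Vol}
The limit $\vol(\M)$ exists. Moreover:
\begin{enumerate}
\item If $\M$ is nef, then $\vol(\M)\le\epsilon(I)$ and $\mu(\M)\le c_0$.
\item If $M$ is globally generated, $p$ divides $q$, and $\M$ contains $((I^p)^{\rm sat})^{q/p}\O_X$, then $\vol(\M)\ge a(I^p,(I^p)^{\rm sat})/p^d$.
\end{enumerate}
The statements about $\vol$ also hold on $X'$, with $I'$ in place of $I$.
\end{Lemma}

\begin{proof}
The ample sheaf $H=m_RI\mathfrak d\O_X$ has the form $L^{e+1}(-F)$, with $0\le F\le(C+1)E$. For $a,b\ge0$ put $n=qa+(e+1)b$, and define on $Z$
$$
\pi(a,b)=\chi\bigl(L^n(aD-bF)/L^n(-bF)\bigr)-\chi\bigl(L^n/L^n(-bF)\bigr).
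$$
Filter these sheaves by line bundles on $D$ and on $F$. Snapper's theorem \cite{Kl} then shows that $\pi$ is a polynomial of degree at most $d$. Let $\pi_d$ be its part of degree $d$.

For large $a$ we have $R\beta_*M^a=\M^a$, and the cone of $\O_X\to R\beta_*\O_Z$ has vertical cohomology. So $\chi(\M^a/L^{qa})=\pi(a,0)+O(a^{d-1})$. Hence
$$
\vol(\M)=d!\,\pi_d(1,0)/q^d.
$$

Suppose that $\mathcal N=M^aH^b$ is globally generated. In the two long exact sequences computing $\pi(ka,kb)$, the higher cohomology of $L^{kn}(-kbF)$ cancels. With $\mathcal H=H^0(Z,L^{kn}(-kbF))$, Lemma \ref{Coh} gives
\begin{equation}\label{chi}
\pi(ka,kb)=\ell(H^0(Z,\mathcal N^k)/\mathcal H)-\ell(H^0(Z,L^{kn})/\mathcal H)+O(k^{d-1}).
\end{equation}
Take $(a,b)=(1,0)$. Then (2) follows from Lemma \ref{Coh} and the inclusion $((I^p)^{\rm sat})^{kq/p}\subset H^0(Z,M^k)$.

Now let $\M$ be nef, and fix $b$ with $MH^b$ ample. By Kleiman's theorem \cite{Kl}, $\mathcal N=M^aH^b$ is ample on the closed fiber for all $a\ge1$, and hence ample on $Z$. Apply (\ref{chi}) to a globally generated power of $\mathcal N$. Since $H^0(Z,\mathcal N^k)\subset\Gamma_{kn}$, we get $d!\,\pi_d(a,b)\le\epsilon(I)n^d$. Dividing by $a^d$ and letting $a\to\infty$ gives $\vol(\M)\le\epsilon(I)$.

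For large $k$ the sheaf $\mathcal N^k$ is generated by elements of $\Gamma_{kn}$. So (\ref{Gamma}) gives $kaD\le k(c_0n+b(C+1))E$. Also $\beta_*\O_Z\subset\O_X(k_0E)$ for some $k_0$. Pushing forward and letting $k\to\infty$, we obtain
$$
\mu(\M)\le\frac{c_0n+b(C+1)}{qa}.
$$
Letting $a\to\infty$ completes the proof.
\end{proof}

On a pair of charts, let $\hat\M\subset G[1/t]$ be the $G_0$-module generated by the sections of $\M$. Call $\M$ \emph{stable} if $(\sigma-1)\hat\M\subset t\hat\M$ for every pair of charts and every small $\sigma$. The following proposition is the main point: the single order $N_0$ serves for models of every degree.

\begin{Proposition}\label{Stab}
Let $\M_0$ be a globally generated model on $X$, or on $X'$, with $\mu(\M_0)<c$. Then some power of $\M_0$ is contained in a stable model $\M$ of the same degree for which $M$ is globally generated.
\end{Proposition}

\begin{proof}
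The proof is the same on both sides. Replacing $\M_0$ by a power, we may assume that $\M_0\subset L^q(cqE)$. Let $f$ range over a finite set of global generators of $\M_0$.

Let $\omega$ range over all compositions $D_{\nu_1\alpha_1}\cdots D_{\nu_k\alpha_k}$ with every $\alpha_i\ne0$, including the identity. Put $|\omega|=\sum|\alpha_i|$. By Lemma \ref{Ops}, $\omega(f)$ is a global section of $L^n(cqE)$ for some $n\ge q$.

Let $\mathcal C\subset\oplus_{n\ge0}L^n(cnE)$ be the graded $\O_X$-algebra generated by $L$ and all the sections in $m_R^{|\omega|}\omega(f)$. If $|\omega|\ge cq$, these sections already lie in $L^n$. So $\mathcal C$ is generated by finitely many homogeneous global sections.

Adjoin $L^{-1}(-cE)$ in degree $-1$, obtaining
$$
\mathcal C\subset\mathcal B\subset\oplus_{n\in\mathbb Z}L^n(cnE).
$$
Locally $\mathcal B=\mathcal C[\xi]$ with $\xi=t^c/T$. We have $\mathcal B_0=\O_X$, and $\mathcal B_{\ge0}$ is finitely generated. It is integral over $\mathcal C$. Indeed, for $b\in\mathcal C_n$ and $0\le k\le n$ we have $b\xi^n\in\O_X$, so
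$$
(b\xi^k)^n=b^{n-k}(b\xi^n)^k\in\mathcal C.
$$
Choose $Q$ divisible by $q$ and by the degrees of the generators of $\mathcal C$, and such that $\mathcal B_{Qn}=\mathcal B_Q^n$ for all $n\ge1$. Put $\M=\mathcal B_Q$. It contains $\M_0^{Q/q}$. By integrality, the generators of $\mathcal C$ have no common zero on $Z=\operatorname{Proj}\mathcal B_{\ge0}$. Thus $M$ is globally generated.

Let $\sigma$ be a small automorphism of $G_{\kappa\lambda}$. Let $\hat{\mathcal B}$ be the $G_0$-algebra generated by $T$, $\xi$ and the elements $t^{|\omega|}\omega(f)$. The elements $b\in\hat{\mathcal B}$ with $\sigma(b)-b\in t\hat{\mathcal B}$ form a subring. By Lemma \ref{Auto}(1), it contains $G_0$, $T$ and $\xi$. For the remaining generators, (\ref{Taylor}) gives
\begin{equation}\label{key}
t^{|\omega|}\bigl(\sigma(\omega f)-\omega f\bigr)=\sum_{\alpha\ne0}(v/t)^\alpha\cdot t^{|\omega|+|\alpha|}D_{\nu\alpha}\omega(f).
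\end{equation}
The second factor of each term is one of the generators. Each $v_k$ is divisible by $t^{N_0-2C}$ and has degree $-n_k$, with $1\le n_k\le2e$. By the choice of $N_0$,
$$
v_k/t\in t^{N_0-2C-1-cn_k}\xi^{n_k}G_0\subset t\hat{\mathcal B}.
$$
So the term of index $\alpha$ in (\ref{key}) lies in $t^{|\alpha|}\hat{\mathcal B}$. Each graded piece of $\hat{\mathcal B}$ is a finite $G_0$-module, hence complete. The sum therefore lies in $t\hat{\mathcal B}$. Since $\sigma(t)/t\equiv1\bmod t$, the subring contains $t^{|\omega|}\omega(f)$ as well, and so it is all of $\hat{\mathcal B}$. Thus $\M$ is stable.
\end{proof}

\begin{Proposition}\label{Trans}
A stable nef model on either of $X$ and $X'$ determines a nef model on the other, with the same $\vol$ and the same $\mu$.
\end{Proposition}

\begin{proof}
By symmetry, suppose that $\M$ is on $X$. Small automorphisms preserve $\hat\M$, so the modules $\theta_\kappa(\hat\M)$ agree on overlaps by Proposition \ref{Iso}. They lie between the completions of $L'^q$ and $L'^q(kE')$ for some $k$. So they define a model $\M'$ on $X'$. Inclusions of models can be tested on completions, which gives $\mu(\M')=\mu(\M)$.

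Small automorphisms act trivially on every $t^i\hat\M^n/t^{i+1}\hat\M^n$. Hence the $\theta_\kappa$ glue to an isomorphism
$$
\oplus_{n\ge0}\M^n/\M^n(-E)\cong\oplus_{n\ge0}\M'^n/\M'^n(-E')
$$
of graded algebras on $E\cong E'$. This identifies the closed fibers of $Z$ and $Z'$, and it identifies $M$ with $M'$ there. So $\M'$ is nef.

For the same reason, the $\theta_\kappa$ glue on the successive quotients
$$
\bigl(\M^n(-iE)+L^{qn}\bigr)/\bigl(\M^n(-(i+1)E)+L^{qn}\bigr)
$$
of $\M^n/L^{qn}$. Thus $\chi(\M^n/L^{qn})=\chi(\M'^n/L'^{qn})$ for all $n$.
\end{proof}

We now prove Theorem \ref{Det}. For $p\ge1$, the model $\M_0=(I^p)^{\rm sat}\O_X$ is globally generated. It has $\mu(\M_0)\le c_0<c$ by (\ref{Gamma}). Enlarge a power of it to a stable model $\M$ by Proposition \ref{Stab}, and let $\M'$ be the corresponding nef model on $X'$. By Lemma \ref{Vol},
$$
\frac{a(I^p,(I^p)^{\rm sat})}{p^d}\le\vol(\M)=\vol(\M')\le\epsilon(I').
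$$
Theorem \ref{CL} gives $\epsilon(I)\le\epsilon(I')$.

To reverse the argument, we need $\mu(\M_0')<c$ for every globally generated model $\M_0'$ on $X'$. Suppose that $\mu(\M_0')>c_0$. Replacing $\M_0'$ by some $\M_0'^aL'^b$, we can arrange that $c_0<\mu(\M_0')<c$. Propositions \ref{Stab} and \ref{Trans} then produce a nef model on $X$ with $\mu>c_0$. This contradicts Lemma \ref{Vol}(1). So $\mu(\M_0')\le c_0$, and the preceding argument gives $\epsilon(I')\le\epsilon(I)$.\qed

\subsection{Algebraization}
We prove Theorem \ref{Alg}. Write $A_0=\Lambda[[y]]$, with maximal ideal $\n$, and let $b=(b_1,\dots,b_l)$ generate $R$ over $A_0$. Choose generators $f_0,\dots,f_s$ of $I$ with $0\ne f_0\in A_0$. These choices present $S$ as a quotient of a polynomial ring over $A_0$, by an ideal $\J$.

Let $A_1\subset A_0$ be a finitely generated $\Lambda[y]$-algebra containing $f_0$ and the coefficients of the following polynomials: a finite set of homogeneous generators of $\J$, monic equations for the $b_i$, and expressions for the $f_j$ in terms of $b$. Then $R_1=A_1[b]\subset R$ is finite over $A_1$.

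By Theorem \ref{Artin}(1), there is a $\Lambda[y]$-algebra homomorphism $\alpha:A_1\to A_0^h$ which is congruent to the inclusion modulo $\n^N$ and has $\alpha(f_0)\ne0$. The map $\operatorname{Spec}R_1\to\operatorname{Spec}A_1$ is surjective. So $R_1\otimes_{A_1}A_0^h$ has a prime lying over zero. The quotient $R_2$ by this prime is an excellent henselian local domain of dimension $d$. Its completion $R'$ is a domain (IV.18.9 of \cite{EGA}).

Let $I'$ be generated by the images of the $f_j$. It contains $\alpha(f_0)$, so it is nonzero. The polynomial ring over $A_0$ surjects onto $S'$, and it sends the generators of $\J$ into $\n^NS'$. Hence $(R',I')$ is an $N$-approximation.

The ring $R_2$ and these generators are defined over a local \'etale neighborhood of the origin of $\operatorname{Spec}\Lambda[y]$. This gives $(R_N,I_N)$. Epsilon multiplicity is unchanged by completion, so the remaining assertions follow from Theorems \ref{Cont} and \ref{Det}.\qed

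\medskip
Finally we prove Corollary \ref{Count}. In dimension at most one, epsilon multiplicity is an integer, so assume $d\ge2$. By excellence, the blowup remains regular away from the closed fiber after completion. Let $Q$ be a minimal prime of $\hat R$ with $\dim\hat R/Q=d$. If $I\subset Q$, its contribution in Theorem \ref{Assoc} is zero. Otherwise the blowup of $I(\hat R/Q)$ is, away from the closed fiber, a component of a regular scheme. Thus Theorem \ref{Alg} applies to it.

So $\epsilon(I)$ is a finite sum of epsilon multiplicities of ideals in local rings of rational points of varieties. Each such ring and ideal is defined over a finitely generated field, and extension of that field does not change the lengths. There are only countably many such data up to isomorphism.\qed

\section{Examples}\label{Examples}

\subsection{The rate is optimal}
For an integer $N\ge5$, and for $N=\infty$ with the convention $z^\infty=0$, put
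$$
F_N=x(yz+x^3)+(y-z)(y^3+z^N).
$$
Let $R_N=\mathbb C[[x,y,z]]/(F_N)$ and $I_N=(x,y-z)$.

\begin{Theorem}
Each $R_N$ is a domain. For finite $N$, the pair $(R_N,I_N)$ is an $N$-approximation of $(R_\infty,I_\infty)$, and
$$
\epsilon(I_\infty)=\frac{13}{8},\qquad \epsilon(I_N)=\frac{13}{8}-\frac1{4(N-1)}.
$$
\end{Theorem}

\begin{proof}
Blow up the closed point. The tangent cone is $xyz=0$, so the exceptional curve is a triangle of lines $E_x,E_y,E_z$. The blowup is regular along it except at $E_x\cap E_y$. There its equation is
$$
XY+z(X^4+Y^4-Y^3)+z^{N-2}(Y-1)=0.
$$
By the Morse lemma with parameter $z$, this is an $A_{N-3}$ singularity for finite $N$. So $R_N$ is a normal domain. A factorization of $F_\infty$ would make the blowup singular at two vertices of the triangle, so $R_\infty$ is also a domain.

Consider the $2\times2$ minors of
$$
\begin{pmatrix}T_0&x&-y^3-z^N\\ T_1&y-z&yz+x^3\end{pmatrix}.
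$$
They vanish on the Rees algebra of $I_N$. For $N=\infty$ they define a line bundle over the punctured spectrum of $R_\infty$, and a plane over the closed point. They thus generate a perfect ideal of height two, which is unmixed and hence prime. So they define the Rees algebra of $I_\infty$. This proves that $(R_N,I_N)$ is an $N$-approximation.

Let $N$ be finite. The exceptional divisor $E$ of the minimal resolution is a cycle. It consists of the three lines, each with self-intersection $-3$, and a chain of $N-3$ curves of self-intersection $-2$ joining $E_x$ to $E_y$. On the resolution $I_N$ generates $L=\O(-E-\ell)$, where $\ell$ is the strict transform of the line $x=y-z=0$. This line meets $E_x$ transversally. Hence $L$ has degree one on $E_y$ and $E_z$, and degree zero on the other curves.

Let $D$ be the exceptional $\mathbb Q$-divisor for which $L+D$ has degree zero on every exceptional curve. Since $L$ is nef, Theorem 1.6 of \cite{W} (see also \cite{Fu}) gives
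$$
\dim\Gamma_n/H^0(L^n)=-D^2n^2/2+O(n).
$$
So $\epsilon(I_N)=-D^2=(D\cdot L)$. The coefficients of $D$ vary linearly along the chain. Its coefficients $a_x,a_y,a_z$ on the three lines therefore satisfy
$$
2a_x-a_z+\frac{a_x-a_y}{N-2}=0,\qquad 2a_y-a_z+\frac{a_y-a_x}{N-2}=1,\qquad 3a_z-a_x-a_y=1.
$$
Thus $a_z=\frac34$ and $a_y=\frac78-\frac1{4(N-1)}$, and $\epsilon(I_N)=a_y+a_z$. The value of $\epsilon(I_\infty)$ follows from Theorem \ref{Cont}.
\end{proof}

\subsection{A nonalgebraizable example}
We use Whitney's device of transcendentally varying cross ratios. Let
$$
R=\mathbb C[[t,x,y,z]]\big/\bigl(z^5-xy(x-y)(x-(2+t)y)(x-(2+e^t)y)\bigr).
$$
This is a normal domain with singular locus defined by $\mathfrak p=(x,y,z)$. The blowup of $\mathfrak p$ is regular, and its fiber over $\mathfrak p$ is a smooth plane quintic over $\mathbb C((t))$. The quintic determines its two branch parameters up to finitely many choices, since it has finitely many automorphisms. As $t$ and $e^t$ are algebraically independent, its moduli have transcendence degree two over $\mathbb C$.

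If the $\mathbb C$-algebra $R$ were the completion of a local ring of a complex variety, then $\mathfrak p$ would be a branch of an algebraic curve. The quintic would then be defined over a field of transcendence degree one. So $R$ is not algebraizable.

Now let $J$ be the ideal of any reduced curve in $\operatorname{Spec}R$ which does not contain the $t$-axis, and put $I=\mathfrak pJ$. The blowup of $I$ is regular away from the closed fiber. By Theorem \ref{Alg}, $\epsilon(I)$ is nevertheless the epsilon multiplicity of an ideal in a local ring of a complex algebraic threefold.

\end{document}
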